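\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]

\def\ZZ{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\ep{\varepsilon}
\def\id{\mathrm{id}}
\def\tr{\operatorname{tr}}
\def\Gab{G_{\mathrm{ab}}}
\def\typ{\mathbf{typ}}
\def\TT{\mathcal{T}}
\def\MM{\mathcal{M}}
\def\ZC{\mathcal{Z}}
\def\mn{\medskip\noindent}

\begin{document}

\title{A short proof of cutoff for random Cayley graphs of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite nilpotent group of bounded rank and step, and choose $k$ of its elements independently and uniformly, where $1\ll\log k\ll\log|G|$. Hermon and Huang proved that, with high probability, the random walk on the resulting Cayley graph has cutoff at the larger of $\log_k|G|$ and the entropic time of the abelianization. We give a short, self-contained proof of their theorem over the whole range of $k$, by treating one irreducible representation at a time. For $k\gtrsim\log|G|$ the effect of non-commutativity is computed by Schur orthogonality. For $k\ll\log|G|$ it is controlled by an uncertainty inequality.
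\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and Objectives of Paper}

We study the random walk on the Cayley graph of a finite nilpotent group $G$ with $k$ independent uniform generators. There are two evident obstacles to mixing. The projection of the walk to the abelianization $\Gab$ has to mix, and the walk has to take enough steps to be able to reach most of $G$. Hermon and Huang \cite{HH} proved that when the rank and step are bounded there is no third obstacle: cutoff occurs as soon as both have been overcome. In particular, the Aldous--Diaconis conjecture \cite{AD} on the universality of cutoff holds for these groups.

The proof in \cite{HH} is long. For small $k$ it bounds the diameter of the commutator subgroup and appeals to the cutoff theorem for abelian groups. For larger $k$ it collects the walk into a product of commutators and reveals the generators layer by layer along the lower central series. It then estimates the rank of a random coefficient matrix modulo every prime dividing $|G|$, by different methods in different ranges of $k$.

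Our objective is a proof that needs none of these steps. We use only the basic representation theory of finite groups, the multilinearity of commutators, and elementary facts about the simple random walk on $\ZZ$. No mixing theorem is quoted, and the abelian case is proved along the way.

\subsection{Definitions and Notation}

Let $[x,y]:=x^{-1}y^{-1}xy$ and $[x_1,\dots,x_\ell]:=[[x_1,\dots,x_{\ell-1}],x_\ell]$. The lower central series is given by $G_1:=G$ and $G_{\ell+1}:=[G_\ell,G]$, and $\Gab:=G/G_2$.

\mn\textbf{Assumptions.} The integers $r,L\ge1$ are fixed. The finite group $G$ is generated by $r$ elements (rank at most $r$) and satisfies $G_{L+1}=\{\id\}$ (step at most $L$). The elements $Z=(Z_1,\dots,Z_k)$ are i.i.d.\ uniform on $G$.

\mn\textbf{Random walk and words.} The walk $X_t$ starts at $\id$. At rate $1$ it is multiplied on the right by a uniformly chosen entry of the list $Z_1^{\pm1},\dots,Z_k^{\pm1}$. We write $\P_Z$ and $\E_Z$ when conditioning on $Z$, and set
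\[
d_Z(t):=\|\P_Z(X_t\in\cdot)-\pi_G\|_{\mathrm{TV}},
\]
where $\pi_G$ is the uniform law. The same distance for the projected walk on $\Gab$ is $d^{\mathrm{ab}}_Z(t)$.

A \emph{word} $w$ is a finite string of letters $z_a^{\pm1}$ with \emph{indices} $a\in[k]$. Its value at $Z$ is $w(Z)\in G$. Its \emph{exponent vector} in $\ZZ^k$ has as $a$-th entry the number of letters $z_a$ minus the number of letters $z_a^{-1}$. Thus $X_t=\omega(Z)$, where $\omega$ is independent of $Z$ and consists of $N\sim\mathrm{Poisson}(t)$ i.i.d.\ uniform letters. The exponent vector $W=W_t$ of $\omega$ is a rate $1$ simple random walk on $\ZZ^k$, whose law we denote by $\mu_t$.

\mn\textbf{Notation.} Limits are taken along a sequence of groups with $|G|\to\infty$, and \emph{whp} means with probability tending to $1$. We write $a\ll b$ for $a=o(b)$, $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Implicit constants may depend on $r$, $L$ and $\ep$. The letter $\rho$ always denotes an irreducible unitary representation of $G$, and $d_\rho$ is its dimension. For $V\in\ZZ^k$, we write $q\mid V$ if $q$ divides every entry of $V$.

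\subsection{Overview of Main Results}

\begin{definition}
The \emph{entropic time} $t_0$ is the time at which $\mu_t$ has entropy $\log|\Gab|$. Set $t_1:=\log_k|G|$ and $t_*:=\max\{t_0,t_1\}$.
\end{definition}

\begin{theorem}[{Hermon and Huang \cite[Theorem 1]{HH}}]\label{main}
Suppose that $1\ll\log k\ll\log|G|$. Then the walk exhibits cutoff whp at time $t_*$. That is, for every fixed $\ep\in(0,1)$,
\[
d_Z((1-\ep)t_*)\to1\quad\text{and}\quad d_Z((1+\ep)t_*)\to0\quad\text{in probability.}
\]
\end{theorem}

When there are few generators, we deduce this from the following comparison.

\begin{theorem}\label{reduction}
Suppose that $1\ll k\ll\log|G|$, and let $c_L:=(4L^2\,40^L)^{-1}$. Then whp, for all $t\ge0$,
\[
d_Z(t)\le d_Z^{\mathrm{ab}}(t)+|G|^{1/2}\exp\bigl(-c_L\,t\,|\Gab|^{-3/(2k)}\bigr).
\]
\end{theorem}

\subsubsection{Our Methodology}
In an irreducible representation the center acts by scalars. This is how nilpotency enters each of the following three steps.

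\mn\textbf{(i) Counting representations.} Representations whose image contains few scalars factor through a small quotient of $G$ (Lemma \ref{count}). This disposes of pairs of trajectories with different exponent vectors, for all $k$ at once.

\mn\textbf{(ii) Many generators.} By Cauchy--Schwarz, two trajectories with the same exponent vector may be replaced by one trajectory and a random reordering of it. If the reordering reverses a certain bounded number of letters that occur only once, then Schur orthogonality bounds the collision probability by $2/|G_2|$ (Lemma \ref{crossing}). Very few permutations avoid such a reversal.

\mn\textbf{(iii) Few generators.} Two unitary matrices that commute up to a scalar far from $1$ cannot both nearly fix the same vector. This gives the representations with $d_\rho>1$ a spectral gap much larger than $\log|G|/t_0$.

\subsection{Historic Overview}

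\subsubsection{Random Cayley Graphs}
Dou and Hildebrand \cite{DH} gave an upper bound on the mixing time for all groups when $k$ is large. Hermon and Olesker-Taylor established cutoff for abelian groups \cite{HOT} and for unit upper triangular matrices \cite{HOTu}, where the formula for $t_*$ first appeared. Theorem \ref{main} extends the latter to nilpotent groups.

Three recent papers are closely related. Hermon, Huang and Salez \cite{HHS} sharpen the reduction to the abelianization in \cite{HH}. Their result holds for arbitrary generators, under a degree condition that here requires $k\lesssim\log|G|/\log\log|G|$. They also report that the random generator part of \cite{HH} is to form a companion paper; our comparisons refer to the 2024 preprint. Zhu \cite{Zhu} proves cutoff for all finite groups when $k\ge2^{14}\log|G|$ and $\log k\ll\log|G|$, at a time defined implicitly through the entropy of the walk on $G$. Blachar, Hermon and Salez \cite{BHS} characterize cutoff for abelian walks of at most logarithmic degree.

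\subsubsection{Sources of the Method}
The entropic framework is that of \cite{HOT,HOTu}. We take from there the lower bound, the second moment on a typical event, and the use of unimodality to control common divisors. From \cite{HH} we keep the split according to whether the exponent vectors agree, the comparison of $X_t$ with its average over $G_2$, and the idea of looking at the relative order of letters used once. Lemma \ref{divisors} is a version of the greatest common divisor bounds of \cite{HOT,HH}, with a different proof.

The other ingredients are classical, and what we contribute is their use in this problem. Lemma \ref{count} rests on Mal'cev's argument about exponents in the upper central series \cite[\S5.2]{Rob}. It is a finite analogue of polynomial representation growth for nilpotent groups; see \cite{SV}. Lemma \ref{crossing} is a form of Frobenius' commutator formula \cite{Fro}, as applied to surface words in, e.g., \cite{LS}. The count of permutations without a long decreasing subsequence can be found in \cite{Bona}. Inequality \eqref{uncertainty} is a unitary version of Robertson's uncertainty relation \cite{Robertson}. Related spectral bounds for the Heisenberg group appear in \cite{BVZ,BDHMW}.

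\section{Word Maps on Nilpotent Groups}

For a word $w$, define
\begin{equation}\label{Phi}
\Phi(w):=|G|\cdot\P(w(Z)=\id)=\sum_\rho d_\rho\,\E\tr\rho(w(Z)).
\end{equation}
The second equality is the decomposition of the regular character. In this section we bound $\Phi$ in two situations.

\subsection{Preliminaries}

We use Schur's lemma, the orthogonality relations and Plancherel's formula freely; see \cite[Chapter 2]{Dia}. We also use the following standard fact \cite[\S5.2]{Rob}. In any group, the map
\begin{equation}\label{multilinear}
(x_1,\dots,x_\ell)\mapsto[x_1,\dots,x_\ell]\,G_{\ell+1}
\end{equation}
is a homomorphism in each variable, and its values generate the abelian group $G_\ell/G_{\ell+1}$. In our setting $G_\ell/G_{\ell+1}$ is therefore generated by $r^\ell$ elements, whose orders divide $|\Gab|$. Hence
\begin{equation}\label{sizes}
\log|\Gab|\asymp\log|G|.
\end{equation}
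From now on $C:=L^2r^L$.

\begin{lemma}\label{count}
Let $j\in\{1,2\}$ and $q\ge1$. Let $\mathcal R_j(q)$ be the set of $\rho$ such that every scalar matrix $x\in\rho(G_j)$ satisfies $x^q=I$. Then
\[
\sum_{\rho\in\mathcal R_j(q)}d_\rho^2\le|G/G_j|\,q^C .
\]
\end{lemma}

\begin{proof}
Let $\rho\in\mathcal R_j(q)$ and $M:=\rho(G_j)$. Let $\{I\}=\ZC_0\le\ZC_1\le\dots\le\ZC_L=\rho(G)$ be the upper central series of $\rho(G)$. We claim that $x\in M\cap\ZC_i$ implies $x^q\in\ZC_{i-1}$. For $i=1$ this is the hypothesis, since $\ZC_1$ consists of scalars. Assume the claim for $i$, and take $x\in M\cap\ZC_{i+1}$ and $y\in\rho(G)$. Then $[x,y]$ lies in $M\cap\ZC_i$, so it is central modulo $\ZC_{i-1}$, and
\[
[x^q,y]\equiv[x,y]^q\equiv I\pmod{\ZC_{i-1}}.
\]
As $y$ is arbitrary, $x^q\in\ZC_i$, which proves the claim.

Consequently $x^{q^L}=I$ for all $x\in M$. Every $\rho\in\mathcal R_j(q)$ thus factors through $\bar G:=G/\langle g^{q^L}:g\in G_j\rangle$, so the sum is at most $|\bar G|$. For $\ell\ge j$, the abelian group $\bar G_\ell/\bar G_{\ell+1}$ has $r^\ell$ generators and exponent dividing $q^L$. Hence $|\bar G|\le|G/G_j|\prod_{\ell=j}^Lq^{Lr^\ell}\le|G/G_j|\,q^C$.
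\end{proof}

\subsection{Two Bounds on $\Phi$}

\begin{lemma}\label{divisors}
If $w$ has exponent vector $V\ne0$, then $\Phi(w)\le1+\sum_{q\ge2,\ q\mid V}q^C$.
\end{lemma}

\begin{proof}
The trivial representation contributes $1$ to \eqref{Phi}. For any other $\rho$, the nilpotent group $\rho(G)$ has a nontrivial center, which is a cyclic group of scalars of some order $q\ge2$. In particular $\rho\in\mathcal R_1(q)$. Choose $g$ with $\rho(g)=e^{2\pi i/q}I$. Replacing $Z_a$ by $gZ_a$ preserves the law of $Z$ and multiplies $\rho(w(Z))$ by $e^{2\pi iV_a/q}$. So $\rho$ contributes $0$ unless $q\mid V$, and in any case at most $d_\rho^2$ in absolute value. Now apply Lemma \ref{count} with $j=1$.
\end{proof}

Call a word \emph{$m$-crossing} if there are letters $x_1,\dots,x_m$ with distinct indices such that it has the form
\[
*\,x_1*x_2*\cdots*x_m*x_1^{-1}*x_2^{-1}*\cdots*x_m^{-1}\,*,
\]
where the stars stand for possibly empty words in which these $m$ indices do not occur.

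\begin{lemma}\label{crossing}
Let $m\ge C+2$ be even. If $w$ is $m$-crossing, then $\Phi(w)\le2|\Gab|$.
\end{lemma}

\begin{proof}
Fix $\rho$ and write $d=d_\rho$. Let $x,y$ be independent and uniform on $G$. The orthogonality relations give $\E[\rho(x)B\rho(x)^{-1}]=d^{-1}(\tr B)I$ for every matrix $B$, and $\E[\tr\rho(yg)\,\rho(y)^{-1}]=d^{-1}\rho(g)$ for every $g\in G$. Averaging first over $x$ and then over $y$, we get for fixed $g_1,g_2,g_3\in G$
\begin{equation}\label{frobenius}
\E\,\rho(x\,g_1\,y\,g_2\,x^{-1}g_3\,y^{-1})
=d^{-1}\rho(g_3)\,\E\bigl[\tr\rho(yg_2g_1)\,\rho(y)^{-1}\bigr]
=d^{-2}\rho(g_3g_2g_1).
\end{equation}
Write $w=w_0\,x_1\,w_1\,x_2\,w_2\,x_1^{-1}w_3\,x_2^{-1}w_4$. Conditioning on the generators not represented by $x_1,x_2$ and using \eqref{frobenius},
\[
\E\,\rho(w(Z))=d^{-2}\,\E\,\rho\bigl((w_0w_3w_2w_1w_4)(Z)\bigr).
\]
The new word is $(m-2)$-crossing, because $w_2$ contains $x_3,\dots,x_m$ and $w_4$ contains their inverses. Iterating, $|\E\tr\rho(w(Z))|\le d^{1-m}$.

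Matrices in $\rho(G_2)$ have determinant $1$, so $\rho\in\mathcal R_2(d)$. By \eqref{Phi} and Lemma \ref{count} with $j=2$,
\[
\Phi(w)\le\sum_{d\ge1}d^{-m}\sum_{\rho:\,d_\rho=d}d_\rho^2\le|\Gab|\sum_{d\ge1}d^{C-m}\le2|\Gab|.\qedhere
\]
\end{proof}

\section{Reduction to Abelianization}

This section proves Theorem \ref{reduction}. We have $\E_Z\,\rho(X_t)=e^{-t\Delta_\rho}$, where
\[
\Delta_\rho:=I-\frac1{2k}\sum_{a\in[k]}\bigl(\rho(Z_a)+\rho(Z_a)^{-1}\bigr),
\qquad
\langle\Delta_\rho v,v\rangle=\frac1{2k}\sum_{a\in[k]}\|\rho(Z_a)v-v\|^2 .
\]
For $\delta>0$, say that $Z$ is \emph{$\delta$-spread} if, for every nontrivial homomorphism $\chi:G\to\mathbb C^\times$, at least $k/10$ indices $a$ satisfy $|1-\chi(Z_a)|\ge\delta$.

\begin{lemma}\label{spread}
If $1\ll k\ll\log|G|$, then whp $Z$ is $\delta$-spread for $\delta:=|\Gab|^{-3/(2k)}$.
\end{lemma}

\begin{lemma}\label{gap}
If $Z$ is $\delta$-spread and $d_\rho>1$, then every eigenvalue of $\Delta_\rho$ is at least $c_L\delta$.
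\end{lemma}

\begin{proof}[Proof of Theorem \ref{reduction} given Lemmas \ref{spread} and \ref{gap}]
Let $P$ be the law of $X_t$ given $Z$, and let $\bar P:=P*\pi_{G_2}$ be its average over cosets of $G_2$. Then $\|\bar P-\pi_G\|_{\mathrm{TV}}=d_Z^{\mathrm{ab}}(t)$. The Fourier transform of $\pi_{G_2}$ at $\rho$ is the projection onto the $G_2$-fixed vectors, which form a $G$-invariant subspace. It therefore equals $1$ if $d_\rho=1$ and $0$ otherwise. When $Z$ is $\delta$-spread, Cauchy--Schwarz and Plancherel's formula give
\[
4\|P-\bar P\|_{\mathrm{TV}}^2\le\sum_{\rho:\,d_\rho>1}d_\rho\tr e^{-2t\Delta_\rho}\le|G|\,e^{-2c_L\delta t}.
\]
The triangle inequality completes the proof.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{spread}]
If $\chi$ has order $q\ge2$, then $\chi(Z_a)$ is a uniform $q$-th root of unity. Recall that $|1-e^{2\pi ij/q}|\ge4|j|/q$ for $|j|\le q/2$. So the number of roots at distance less than $\delta$ from $1$ is one if $q\delta\le4$, and at most $1+q\delta/2\le q\delta$ otherwise. Thus
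\[
p:=\P(|1-\chi(Z_a)|<\delta)\le\max\{1/q,\delta\}.
\]
The probability that $\chi$ violates the required condition is at most
\[
\binom{k}{\lfloor k/10\rfloor}p^{9k/10}\le(10e)^{k/10}p^{9k/10}\le2^{k/2}p^{9k/10}.
\]
There are at most $q^r$ homomorphisms of order $q$, and $|\Gab|$ in all. By a union bound and \eqref{sizes}, the probability that $Z$ is not $\delta$-spread is at most
\[
\sum_{q\ge2}q^{r-2k/5}+2^{k/2}|\Gab|^{-7/20}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{gap}]
Fix a unit vector $v$ and set $\|g\|_v:=\|\rho(g)v-v\|$. Unitarity gives $\|g^{-1}\|_v=\|g\|_v$ and $\|gh\|_v\le\|g\|_v+\|h\|_v$. We first show that
\begin{equation}\label{uncertainty}
\rho([x,y])=\zeta I\quad\Longrightarrow\quad|1-\zeta|\le2\bigl(\|x\|_v+\|y\|_v\bigr)^2 .
\end{equation}
Put $A:=\rho(x)-I$ and $B:=\rho(y)-I$, so that $AB-BA=(\zeta-1)\rho(yx)$. The number $\langle ABv,v\rangle=\langle Bv,A^*v\rangle$ has modulus at most $\|x\|_v\|y\|_v$, and so does $\langle BAv,v\rangle$. Also $\operatorname{Re}\langle\rho(yx)v,v\rangle=1-\frac12\|yx\|_v^2$. Hence
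\[
|1-\zeta|\bigl(1-\tfrac12\|yx\|_v^2\bigr)\le2\|x\|_v\|y\|_v .
\]
Since $|1-\zeta|\le2$, we get $|1-\zeta|\le2\|x\|_v\|y\|_v+\|yx\|_v^2$, which implies \eqref{uncertainty}.

As $d_\rho>1$, the group $\rho(G)$ is non-abelian, of step exactly $\ell$ for some $2\le\ell\le L$. By \eqref{multilinear} applied to $\rho(G)$ and Schur's lemma,
\[
\rho([x_1,\dots,x_\ell])=\zeta(x_1,\dots,x_\ell)\,I,
\]
where $\zeta$ is a homomorphism in each variable and $\zeta\not\equiv1$. Apply \eqref{uncertainty} with $x=[x_1,\dots,x_{\ell-1}]$ and $y=x_\ell$. Since $\|[g,h]\|_v\le2\|g\|_v+2\|h\|_v$, we have $\|x\|_v+\|y\|_v\le2^L\sum_i\|x_i\|_v$, and so
\begin{equation}\label{energy}
|1-\zeta(x_1,\dots,x_\ell)|\le2L\,4^L\sum_{i=1}^\ell\|x_i\|_v^2 .
\end{equation}

We now choose indices $a_1,\dots,a_\ell$ one at a time. Suppose that $\zeta(Z_{a_1},\dots,Z_{a_{i-1}},\cdot,\dots,\cdot)\not\equiv1$, as is the case for $i=1$. Then the last $\ell-i$ variables can be fixed so that $\zeta$ becomes a nontrivial homomorphism $\chi$ of the $i$-th variable. At least $k/10$ choices of $a_i$ satisfy $|1-\chi(Z_{a_i})|\ge\delta$, and each of them lets us continue. Therefore at least $(k/10)^\ell$ tuples satisfy $|1-\zeta(Z_{a_1},\dots,Z_{a_\ell})|\ge\delta$. Averaging \eqref{energy} over all $k^\ell$ tuples of generators yields
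\[
10^{-L}\delta\le2L^24^L\cdot\frac1k\sum_{a\in[k]}\|Z_a\|_v^2=4L^24^L\langle\Delta_\rho v,v\rangle.\qedhere
\]
\end{proof}

\section{Cutoff with Random i.i.d.\ Generators}

We now prove Theorem \ref{main}. Assume $1\ll\log k\ll\log|G|$, so that $k\to\infty$ and $t_*\ge t_1\to\infty$, and fix $\ep\in(0,1)$. Throughout, $s:=t/k$. By passing to subsequences we may assume that either $k\ll\log|G|$ or $k\gtrsim\log|G|$. Likewise we may assume that $s$ has a limit in $[0,\infty]$.

\subsection{Entropic Times}

Let $\nu_s$ be the law at time $s$ of the rate $1$ simple random walk on $\ZZ$, so that $\mu_t=\nu_s^{\otimes k}$. For $B\sim\nu_s$, let $h(s)$ and $\sigma^2(s)$ be the mean and variance of $-\log\nu_s(B)$. We need the following standard facts; cf.\ \cite[\S A]{HOTs}.
\begin{enumerate}
\item[(a)] The law $\nu_s$ is symmetric, and non-increasing on $\ZZ_+$. There is an absolute constant $c>0$ with $\nu_{2s}(0)\le(1+s)^{-c}$ for all $s>0$.
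\item[(b)] The functions $h$ and $\sigma^2$ are continuous, and $h$ is strictly increasing.
\item[(c)] As $s\to0$, $h(s)=(1+o(1))\,s\log(1/s)$ and $\sigma^2(s)\lesssim s\log^2(1/s)$.
\item[(d)] As $s\to\infty$, $h(s)=\frac12\log(2\pi es)+o(1)$ and $\sigma^2(s)\lesssim1$.
\end{enumerate}
Here are the reasons. Symmetric unimodality is preserved by convolution, and $\nu_s$ is a limit of convolution powers of very lazy steps. The ratio $-\log\nu_{2s}(0)/\log(1+s)$ is positive and continuous, with limits $2$ and $1/2$ at $0$ and $\infty$. Continuity and (c) follow from the series
\[
\nu_s(x)=e^{-s}\sum_{j\ge0}\frac{(s/2)^{|x|+2j}}{j!\,(|x|+j)!},
\]
and strict monotonicity from the strict concavity of entropy. Finally, (d) follows from the local central limit theorem. The uniform integrability it requires comes from $\sqrt s\,\nu_s\lesssim1$ and from the bound $\P(\sqrt s\,\nu_s(B)\le e^{-x})\le4e^{-x/2}$ for $s\ge1$ and $x\ge0$, obtained by splitting according to whether $|B|>e^{x/2}\sqrt s$.

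Since $h(t_0/k)=k^{-1}\log|\Gab|$, facts (b) and (d) together with \eqref{sizes} give
\begin{equation}\label{regimes}
t_0\asymp k|\Gab|^{2/k}\ \text{ if }k\ll\log|G|,
\qquad
t_*\lesssim k\ \text{ if }k\gtrsim\log|G|.
\end{equation}

\begin{lemma}\label{concentration}
Suppose that $t\to\infty$. In probability, $|\Gab|\,\mu_t(W_t)$ tends to $0$ if $t\ge(1+\ep)t_0$, and to $\infty$ if $t\le(1-\ep)t_0$.
\end{lemma}

\begin{proof}
The variable $-\log\mu_t(W_t)$ has mean $kh(s)$ and variance $k\sigma^2(s)$. For fixed positive $\theta\ne1$,
\[
k\,|h(\theta s)-h(s)|\gg1+\sqrt{k\sigma^2(s)}.
\]
Indeed, if $s\to0$, the left side is of order $t\log(1/s)$ and the right side is $O(\sqrt t\log(1/s))$. Otherwise the left side is of order $k$ and the right side is $O(\sqrt k)$. Take $\theta=1/(1+\ep)$ in the first case of the lemma and $\theta=1/(1-\ep)$ in the second. Then $kh(\theta s)$ lies between $kh(s)$ and $\log|\Gab|$, and Chebyshev's inequality applies.
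\end{proof}

\subsection{Lower Bound on Mixing Time}

Let $t=(1-\ep)t_*$ and fix any value of $Z$. We exhibit a set of size $o(|G|)$ that contains $X_t$ whp, which gives $d_Z(t)\to1$.

If $t_*=t_1$, then whp $N\le(1-\ep^2)t_1$. The number of words this short is at most
\[
(2k+1)^{(1-\ep^2)t_1}=|G|^{1-\ep^2+o(1)}.
\]
If $t_*=t_0$, then by Lemma \ref{concentration} there is a sequence $R\to\infty$ such that whp $W_t$ lies in $\{u:\mu_t(u)\ge R/|\Gab|\}$. This set has at most $|\Gab|/R$ elements. As $W_t$ determines the coset $G_2X_t$, the walk is whp confined to at most $|G|/R$ elements.

\subsection{Upper Bound on Mixing Time}

From now on $t=(1+\ep)t_*$. A \emph{singleton} of $\omega$ is a letter whose index occurs exactly once in $\omega$. The number $J$ of singletons is $\mathrm{Binomial}(k,se^{-s})$. When $k\gtrsim\log|G|$ we have $s\lesssim1$ by \eqref{regimes}, so $\E J=te^{-s}\to\infty$.

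\begin{definition}
Let $\typ$ be the event that
\[
N\le2t,\qquad\mu_t(W)\le\eta/|\Gab|,\qquad\text{and, if }k\gtrsim\log|G|,\quad J\ge(1-\eta)te^{-s}.
\]
Here $\eta\to0$ slowly enough that $\P(\typ)\to1$, which is possible by Lemma \ref{concentration} and the preceding remark.
\end{definition}

Let $\omega'$ be an independent copy of $\omega$, with corresponding $X'=\omega'(Z)$, $W'$ and $\typ'$. Write $X=X_t$, $V:=W-W'$ and $\TT:=\typ\cap\typ'$. Set $f(g):=\P_Z(X=g,\typ)$, whose total mass is $\P(\typ)$. By the triangle inequality and Cauchy--Schwarz,
\[
d_Z(t)\le\P(\typ^c)+\tfrac12\Bigl(|G|\sum_gf(g)^2-\P(\typ)^2\Bigr)^{1/2}.
\]
The expression in parentheses has mean $\E[\Phi(\omega\omega'^{-1})-1;\TT]$. Splitting according to $V$, we obtain
\begin{equation}\label{second}
\E\,d_Z(t)\le o(1)+\tfrac12\,(D_{\ne}+D_{=})^{1/2},
\end{equation}
where
\[
D_{\ne}:=\E[\Phi(\omega\omega'^{-1})-1;\ \TT,\ V\ne0],
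\qquad
D_{=}:=|G|\cdot\P(X=X',\ \TT,\ V=0).
\]

\begin{prop}\label{nonzero}
In both regimes, $D_{\ne}\le o(1)$. The same holds with $\Gab$ in place of $G$, for the same $t$ and $\typ$.
\end{prop}

\begin{prop}\label{zero}
If $k\gtrsim\log|G|$, then $D_{=}=o(1)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} given Propositions \ref{nonzero} and \ref{zero}]
Only the upper bound remains.

\mn\textbf{Regime: $k\gtrsim\log|G|$.} The two propositions and \eqref{second} give $\E\,d_Z(t)\to0$.

\mn\textbf{Regime: $k\ll\log|G|$.} Apply \eqref{second} to the projected walk, whose generators are i.i.d.\ uniform on $\Gab$. For this walk $D_{=}\le|\Gab|\,\E[\mu_t(W);\typ]\le\eta$, so Proposition \ref{nonzero} gives $\E\,d_Z^{\mathrm{ab}}(t)\to0$. Next put $x:=k^{-1}\log|\Gab|$, which diverges. By \eqref{regimes} and \eqref{sizes},
\[
t\,|\Gab|^{-3/(2k)}\gtrsim ke^{x/2}\gg kx\asymp\log|G|.
\]
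Theorem \ref{reduction} now shows that $d_Z(t)\to0$ in probability.
\end{proof}

\subsection{Proof of Proposition \ref{nonzero}}

The word $\omega\omega'^{-1}$ has exponent vector $V$, and on $\TT$ the entries of $V$ are at most $4t$ in absolute value. Lemma \ref{divisors}, which applies to both $G$ and $\Gab$, gives
\[
D_{\ne}\le\sum_{2\le q\le4t}q^C\,\P(q\mid V).
\]
The entries of $V$ are i.i.d.\ with law $\nu_{2s}$. By the monotonicity in (a), an entry conditioned to be nonzero is divisible by $q$ with probability at most $1/q$. Let $Y$ be the number of nonzero entries, and fix an integer $K\ge C+2$. Then
\[
\P(q\mid V)\le\E\,q^{-Y}\le q^{-K}+\P(Y<K).
\]
Take $K$ disjoint blocks of $\lfloor k/K\rfloor$ indices. If $Y<K$, then $V$ vanishes on one of them. By (a), for large $k$,
\[
\P(Y<K)\le K(1+t/k)^{-ck/(2K)}.
\]
For every fixed $j$ we eventually have $k\ge j$, and then $(1+t/k)^k\ge(1+t/j)^j$. So $\P(Y<K)$ decays faster than any power of $t$. It follows that $\limsup D_{\ne}\le\sum_{q\ge2}q^{C-K}$, and we let $K\to\infty$.\qed

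\subsection{Proof of Proposition \ref{zero}}

A singleton of $\omega$ need not be a singleton of $\omega'$, even when $V=0$. We therefore begin by replacing $\omega'$ with the word $\tilde\omega$ obtained from $\omega$ by a uniformly random permutation of its letters.

\mn\textbf{Step 1: passing to a reordering.}
Let $\MM$ be the multiset of letters of $\omega$. It determines $W$ and $\typ$, and given $\MM$ the words $\omega$ and $\tilde\omega$ are i.i.d. Put $p_g:=\P_Z(X=g\mid\MM)$. By Cauchy--Schwarz,
\begin{align*}
\P_Z(X=X',\ \TT,\ V=0)
&=\sum_{u\in\ZZ^k}\sum_{g\in G}\E_Z[p_g;\ W=u,\ \typ]^2\\
&\le\sum_{u\in\ZZ^k}\mu_t(u)\,\E_Z\Bigl[\sum_{g\in G}p_g^2;\ W=u,\ \typ\Bigr].
\end{align*}
Since $\sum_gp_g^2=\P_Z(\omega(Z)=\tilde\omega(Z)\mid\MM)$, averaging over $Z$ gives
\begin{equation}\label{reorder}
D_{=}\le\E\bigl[\mu_t(W)\,\Phi(\omega\tilde\omega^{-1});\ \typ\bigr].
\end{equation}

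\mn\textbf{Step 2: finding a crossing.}
Fix an even $m\ge C+2$. Given $\omega$, the order of the singletons in $\tilde\omega$, relative to their order in $\omega$, is a uniform permutation of $[J]$. If it has a decreasing subsequence of length $m$, then some singletons occur in the order $x_1,\dots,x_m$ in $\omega$ and in the order $x_m,\dots,x_1$ in $\tilde\omega$. In that case $\omega\tilde\omega^{-1}$ is $m$-crossing.

At most $m^{2J}$ permutations have no such subsequence. To see this, color each entry by the length of the longest decreasing subsequence that ends at it. Fewer than $m$ colors are used and each color class is increasing. So the permutation is determined by the coloring of its positions together with the coloring of its values. Lemma \ref{crossing} and the trivial bound $\Phi\le|G|$ now give
\begin{equation}\label{average}
\E[\Phi(\omega\tilde\omega^{-1})\mid\omega]\le2|\Gab|+|G|\,\frac{m^{2J}}{J!}.
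\end{equation}

\mn\textbf{Step 3: conclusion.}
On $\typ$ we have $\mu_t(W)\le\eta/|\Gab|$. We also have $\mu_t(W)\le s^J$, because each singleton gives a coordinate $W_a=\pm1$, and $\nu_s(\pm1)\le s$. Insert \eqref{average} into \eqref{reorder}, using the first bound for the first term and the second bound for the second. As $J!\ge(J/e)^J$,
\[
D_{=}\le2\eta+|G|\cdot\E\bigl[(em^2s/J)^J;\ \typ\bigr].
\]
Recall that $s\lesssim1$. On $\typ$ we have $J\ge(1-\eta)kse^{-s}$, so $em^2s/J\lesssim1/k$. Moreover $J\ge(1+\ep-o(1))t_1$ on $\typ$. If $s\to0$, this holds because $t\ge(1+\ep)t_1$. Otherwise it holds because $te^{-s}\asymp k\gtrsim\log|G|\gg t_1$. Since $k^{t_1}=|G|$, we conclude that
\[
D_{=}\le2\eta+|G|\cdot k^{-(1+\ep-o(1))t_1}=2\eta+|G|^{-\ep+o(1)}=o(1).
\]
This proves Proposition \ref{zero}, and with it Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{AD} D.~Aldous and P.~Diaconis. Shuffling cards and stopping times. Technical report, Stanford University, 1985. Shorter version in \emph{Amer. Math. Monthly}, 93:333--348, 1986.

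\bibitem{BVZ} C.~B\'eguin, A.~Valette and A.~\.Zuk. On the spectrum of a random walk on the discrete Heisenberg group and the norm of Harper's operator. \emph{J. Geom. Phys.}, 21:337--356, 1997.

\bibitem{BHS} G.~Blachar, J.~Hermon and J.~Salez. Cutoff on abelian groups. arXiv:2611.23180, 2026.

\bibitem{Bona} M.~B\'ona. \emph{Combinatorics of Permutations}. Chapman \& Hall/CRC, 2004.

\bibitem{BDHMW} D.~Bump, P.~Diaconis, A.~Hicks, L.~Miclo and H.~Widom. An exercise(?) in Fourier analysis on the Heisenberg group. \emph{Ann. Fac. Sci. Toulouse Math.}, 26:263--288, 2017.

\bibitem{Dia} P.~Diaconis. \emph{Group Representations in Probability and Statistics}. Institute of Mathematical Statistics, 1988.

\bibitem{DH} C.~Dou and M.~Hildebrand. Enumeration and random random walks on finite groups. \emph{Ann. Probab.}, 24:987--1000, 1996.

\bibitem{Fro} G.~Frobenius. \"Uber Gruppencharaktere. \emph{Sitzungsber. Preuss. Akad. Wiss. Berlin}, 985--1021, 1896.

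\bibitem{HH} J.~Hermon and X.~Huang. Cutoff for random Cayley graphs of nilpotent groups. arXiv:2403.12355, 2024.

\bibitem{HHS} J.~Hermon, X.~Huang and J.~Salez. Cutoff for random walks on nilpotent groups. arXiv:2610.35561, 2026.

\bibitem{HOT} J.~Hermon and S.~Olesker-Taylor. Cutoff for almost all random walks on Abelian groups. \emph{J. Eur. Math. Soc.}, 28:1913--1977, 2026.

\bibitem{HOTu} J.~Hermon and S.~Olesker-Taylor. Cutoff for random walks on upper triangular matrices. arXiv:1911.02974, 2019.

\bibitem{HOTs} J.~Hermon and S.~Olesker-Taylor. Supplementary material for random Cayley graphs project. arXiv:1810.05130, 2018.

\bibitem{LS} M.~W.~Liebeck and A.~Shalev. Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks. \emph{J. Algebra}, 276:552--601, 2004.

\bibitem{Robertson} H.~P.~Robertson. The uncertainty principle. \emph{Phys. Rev.}, 34:163--164, 1929.

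\bibitem{Rob} D.~J.~S.~Robinson. \emph{A Course in the Theory of Groups}. Springer, second edition, 1996.

\bibitem{SV} A.~Stasinski and C.~Voll. Representation zeta functions of nilpotent groups and generating functions for Weyl groups of type $B$. \emph{Amer. J. Math.}, 136:501--550, 2014.

\bibitem{Zhu} H.~Zhu. Cutoff for random Cayley graphs of finite groups. arXiv:2610.41347, 2026.

\end{thebibliography}

\end{document}
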